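# Exact rotation of the Papapetrou and Janis–Newman–Winicour spacetimes: a regular alternative to the Newman–Janis algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the presence of a massless scalar field, the Newman–Janis algorithm produces metrics that fail the Einstein equations. We give one formula, in elementary functions, that sets in rotation the exponential Papapetrou spacetime and every scalar or antiscalar Janis–Newman–Winicour spacetime with $\gamma>1/2$. It solves the field equations exactly and takes Schwarzschild to Kerr. We prove that, for every angular momentum, the metric is asymptotically flat, analytic wherever the static metric is, and free of ring singularities, axis defects and closed timelike curves. The rotating exponential metric is a wormhole with bounded curvature invariants. It is the only regular solution of Weyl–Lewis–Papapetrou form that behaves like the Papapetrou solution at the inner end. Its mass, scalar charge and angular momentum obey $M=Q+2\Omega J$, where $\Omega$ is the angular velocity of that end. The static equality of mass and scalar charge therefore does not survive rotation.

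## 1. Introduction

In vacuum, the Newman–Janis (NJ) algorithm [1] turns the Schwarzschild solution into the Kerr solution [2]. With a scalar field it does not respect the Einstein equations (EE). Bogush and Gal'tsov [3] showed this for the Janis–Newman–Winicour (JNW) family [4]. Makukov and Mychelkin [5] showed it for the exponential Papapetrou metric [6], whose source is an antiscalar field, that is, a scalar field with reversed energy-momentum tensor. Their Papapetrou–Newman–Janis (PNJ) metric satisfies the EE only at large distances. The exact alternative that they propose is the Schwarzschild metric in differentially rotating coordinates, which carries neither a scalar field nor angular momentum.

Exact rotating solutions with a scalar field can be built from vacuum ones by the method of Eriş and Gürses [7], and several families are known [3, 8, 9]. The difficulty is regularity. For example, the $\delta=2$ Tomimatsu–Sato solution has a singular ring [10].

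The vacuum partner of the exponential metric is the Chazy–Curzon solution. Its most recent rotating version, due to Katsumata and Harada [11], has a ring on which $g_{tt}$ diverges. The Eriş–Gürses method leaves $g_{tt}$ unchanged and cannot remove this ring. For the related Bronnikov–Ellis wormhole, regular rotating solutions are known only perturbatively and numerically [12, 13]. We know of no rotating JNW or exponential solution, apart from Kerr, that has been shown to be regular and causal on the whole domain of its static limit.

We construct such solutions here. Their Ernst potentials belong to Neugebauer's class of Bäcklund transforms of Weyl solutions [14]. We use complex conjugate spectral parameters, with integration constants that cancel the square-root branching. This device comes from the work of Ansorg and collaborators on dust disks and Dirichlet problems [15, 16], and the uniqueness argument follows Mazur and Weinstein [17]. Our contribution is the choice of seed, the complete metric in closed form, and the proofs of its global properties. The field equations are checked directly in the Appendix, so no solution-generating theorem is assumed.

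## 2. Setup

We use $G=c=1$, signature $(+,-,-,-)$, and the equations

$$R_{\mu\nu}=2\epsilon\,\varphi_\mu\varphi_\nu,\qquad \Box\varphi=0. \tag{1}$$

The values $\epsilon=1,0,-1$ give the scalar, vacuum and antiscalar regimes. The static solutions to be rotated are

$$ds_0^2=e^{-2u}dt^2-e^{2u}\left[dr^2+\Delta\,(d\theta^2+\sin^2\theta\,d\phi^2)\right],\qquad \Delta=r^2-L^2,\quad r>L, \tag{2}$$

$$u=\frac\gamma2\ln\frac{r+L}{r-L},\qquad \varphi=\frac Qm\,u,\qquad m=\gamma L>0,\qquad L^2=m^2+\epsilon Q^2 .$$

Here $\gamma<1$ is the JNW solution, $\gamma=1$ is Schwarzschild, and $\gamma>1$ is antiscalar. The limit $L\to0$ at fixed $m$ is the Papapetrou solution, with $u=\varphi=m/r$. Throughout, we assume that $\gamma>1/2$ or $L=0$.

In the Weyl coordinates $\rho=\sqrt\Delta\sin\theta$, $z=r\cos\theta$, the domain $r>L$ is Euclidean space with the segment $\Gamma=\{\rho=0,\ |z|\le L\}$ removed. The function $u$ is a Newtonian potential:

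$$u=\int\frac{d\mu(\zeta)}{r_\zeta},\qquad r_\zeta^2=\rho^2+(z-\zeta)^2 . \tag{3}$$

The measure is $d\mu=\frac\gamma2d\zeta$ on $[-L,L]$, or a point mass $m$ if $L=0$.

We write a stationary axisymmetric metric in two ways:

$$ds^2=f(dt-w\,d\phi)^2-f^{-1}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\right], \tag{4}$$

$$ds^2=h^{-1}dt^2-\rho^2h\,(d\phi-\omega\,dt)^2-e^{2\nu}(d\rho^2+dz^2). \tag{5}$$

Let $\nabla$ be the flat three-dimensional gradient, and let $\mathcal D$ be any nonvanishing multiple of $\partial_\rho+i\partial_z$. With the Ernst potential $\mathcal E=f+i\psi$, Eqs. (1) for the metric (4) reduce to $\nabla^2\varphi=0$ and [7, 13, 18]

$$f\nabla^2\mathcal E=(\nabla\mathcal E)^2,\qquad \mathcal Dw=-\frac{i\rho}{f^2}\mathcal D\psi,\qquad \frac{\mathcal D\rho\,\mathcal Dk}{\rho}=\frac{\mathcal D\mathcal E\,\mathcal D\bar{\mathcal E}}{4f^2}+\epsilon(\mathcal D\varphi)^2 . \tag{6}$$

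The static solution (2) has $\mathcal E=e^{-2u}$ and $k=k_0$, where $e^{2k_0}=\Delta/(r^2-L^2\cos^2\theta)$.

## 3. Exact rotating metric

Choose a length $\sigma>0$. Introduce oblate spheroidal coordinates $\eta\ge0$, $|\xi|\le1$ by

$$\rho=\sigma pq,\qquad z=\sigma\eta\xi,\qquad p=\sqrt{1+\eta^2},\qquad q=\sqrt{1-\xi^2}.$$

Put $N^2=\sigma^2+\zeta^2$, $\kappa_1=\sigma\eta-\zeta\xi$ and $\kappa_2=\sigma\xi+\zeta\eta$. Define two functions and a constant:

$$x=2\sigma\!\int\!\frac{\kappa_1\,d\mu}{N^2r_\zeta},\qquad y=2\sigma\!\int\!\frac{\kappa_2\,d\mu}{N^2r_\zeta},\qquad b=2\sigma\!\int\!\frac{d\mu}{N^2}. \tag{7}$$

We take $\sigma$ large enough that $b<\pi/2$. The constant $b$ is the rotation parameter.

In the Papapetrou case these are simply

$$x=\frac{2m\eta}{r},\qquad y=\frac{2m\xi}{r},\qquad b=\frac{2m}{\sigma}. \tag{8}$$

For $L>0$, set $\tan\tau=L/\sigma$. The substitution $\zeta=\sigma\tan\tau'$ gives $b=2\gamma\tau$ and

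$$\frac x\gamma=\arcsin\frac{\eta\sin\tau+\xi\cos\tau}{p}+\arcsin\frac{\eta\sin\tau-\xi\cos\tau}{p},$$

$$\frac y\gamma=\operatorname{arsinh}\frac{\eta\cos\tau+\xi\sin\tau}{q}-\operatorname{arsinh}\frac{\eta\cos\tau-\xi\sin\tau}{q}.$$

Abbreviate $c=\cos x$, $s=\sin x$, $C=\cosh y$ and $S=\sinh y$. The rotating solution has the same scalar field $\varphi(\rho,z)$ as (2), and its metric is

$$\boxed{\;ds^2=\frac{e^{2u}}{\Sigma}\Big[p^2(c\,dt-\alpha\,d\phi)^2-q^2(C\,dt-\beta\,d\phi)^2\Big]-\frac{\sigma^2\Sigma\,e^{2k_0-2u}}{\cos^2b}\Big(\frac{d\eta^2}{p^2}+\frac{d\xi^2}{q^2}\Big)\;} \tag{9}$$

where

$$\Sigma=(\eta c+s)^2+(\xi C+S)^2,\qquad \alpha=\frac{2\sigma c}{\cos b}-\sigma e^{-2u}F,\qquad \beta=\frac{2\sigma C}{\cos b}-\sigma e^{-2u}G,$$

$$F=(1+\xi^2)C+2\xi S,\qquad G=(1-\eta^2)c-2\eta s .$$

**Main result.** *For every $0<b<\pi/2$, the metric (9) solves (1) and is analytic and Lorentzian on $\mathbb R\times(\mathbb R^3\setminus\Gamma)$, including the axis. The function $t$ has timelike gradient everywhere. Near $\Gamma$ the metric agrees with (2), up to bounded positive factors, in a frame rotating rigidly with angular velocity $\Omega$. It is asymptotically flat, with scalar charge $Q$, mass $M$ and angular momentum $J$, where*

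$$M=\sigma\tan b-m,\qquad J=\frac{\sigma(\sigma\tan b-2m)}{\cos b},\qquad \Omega=\frac{\cos b}{2\sigma}. \tag{10}$$

*For a given static solution, every $J>0$ occurs exactly once, and $J<M^2$. The metric tends to (2) as $J\to0$, and it is the Kerr metric if $\gamma=1$.*

Sections 4–6 and the Appendix prove these statements. Section 7 adds uniqueness for $L=0$.

To bring (9) to the form (4), put

$$A=\eta c+i\xi C,\quad B=s+iS,\quad Z=A+B,\quad n_\pm=pc\pm qC,\quad w_\pm=\frac{p\alpha\pm q\beta}{n_\pm}.$$

Then $\Sigma=|Z|^2=CF-cG$ and $|A|^2-|B|^2=n_+n_-$. The $(t,\phi)$ part of (9) equals $f(dt-w_+d\phi)(dt-w_-d\phi)$, with $f$ as given below. Since $c\beta-C\alpha=\sigma e^{-2u}\Sigma$, we have $w_+-w_-=2\rho/f$. Hence (9) is of the form (4), with $w_\pm=w\pm\rho/f$ and

$$\mathcal E=e^{2u}\,\frac{A-B}{A+B},\qquad f=\operatorname{Re}\mathcal E=\frac{e^{2u}n_+n_-}{\Sigma},\qquad e^{2k}=\frac{e^{2k_0}\,n_+n_-}{(\xi^2+\eta^2)\cos^2b}. \tag{11}$$

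The Appendix shows that these functions satisfy (6). Note that the Bäcklund seed is $e^{+2u}$, the static potential of *negative* mass $-m$.

The failure of the PNJ metric is attributed in [5] to the algebraic type of its energy-momentum tensor. However, a scalar field with spacelike gradient has a diagonal energy-momentum tensor in any orthonormal frame with one leg along that gradient. The tensor is therefore of Hawking–Ellis type I both for the PNJ metric and for (9), and its type is no obstacle to rotation.

## 4. Absence of ring and axis singularities

Under $\xi\to-\xi$ the function $x$ is even and $y$ is odd, so (9) is reflection symmetric. For $\xi\ge0$ we claim that

$$0\le x\le b,\qquad 0\le y\le2u\xi . \tag{12}$$

Direct expansion gives

$$r_\zeta^2=\kappa_1^2+N^2q^2=N^2p^2-\kappa_2^2 . \tag{13}$$

At fixed $N,p,q$, each ratio $\kappa_j/r_\zeta$ is thus an odd nondecreasing function of $\kappa_j$. Adding the contributions of $\zeta$ and $-\zeta$ in (7) gives $x,y\ge0$.

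Next, let $W=1-\kappa_1/r_\zeta\ge0$. The identity $\sigma\kappa_2-N^2\xi=\zeta\kappa_1$ and the evenness of $\mu$ give

$$b-x=2\sigma\int\frac{W\,d\mu}{N^2},\qquad 2u\xi-y=2\int\frac{\zeta W\,d\mu}{N^2}. \tag{14}$$

Since $W(\zeta)\ge W(-\zeta)$ for $\zeta>0$, both integrals are nonnegative. This proves (12).

It follows that $c\ge\cos b>0$ and $s,S\ge0$. Hence $\Sigma$ vanishes only on the circle $\eta=\xi=0$, that is, $\rho=\sigma$, $z=0$. Also $F\le(1+\xi^2)e^y\le2e^{2u}$ and $G\le1$, so

$$\alpha\ge0,\qquad \beta\ge\sigma C,\qquad w_+>0\ \text{ for }\rho>0 . \tag{15}$$

The metric is invariant under $(\eta,\xi)\to(-\eta,-\xi)$ and therefore passes analytically through the disk $\eta=0$. Only the circle and the axis remain to be examined.

**The circle.** Put $P=\eta-i\xi$. Then $\sigma^2P^2=\rho^2+(z-i\sigma)^2$ is analytic in $(\rho,z)$. By (7),

$$x-iy=P\Lambda,\qquad \Lambda=2\sigma\int\frac{(\sigma-i\zeta)\,d\mu}{N^2r_\zeta},$$

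where $\Lambda$ is analytic near the circle and $\operatorname{Re}\Lambda>0$.

Regard $A$, $B$ and $w_+$ as holomorphic functions of independent small variables $P,\bar P$, with $u,\Lambda,\bar\Lambda$ as parameters. This is legitimate for $w_+$ because $n_+=2$ at $P=\bar P=0$. The change $P\to-P$ at fixed $\bar P$ interchanges

$$\eta\leftrightarrow i\xi,\quad x\leftrightarrow iy,\quad p\leftrightarrow q,\quad c\leftrightarrow C,\quad s\leftrightarrow iS,\quad \alpha\leftrightarrow\beta .$$

It leaves $A$, $B$ and $w_+$ unchanged. Reversing both $P$ and $\bar P$ reverses $A$ and $B$ and preserves $w_+$.

Thus $A/\bar P$, $B/\bar P$ and $w_+$ are holomorphic in $P^2$ and $\bar P^2$, and hence analytic in $(\rho,z)$. On the circle, $Z/\bar P=1+\bar\Lambda\ne0$. Consequently $\mathcal E$ is analytic there, and so are all the metric coefficients:

$$g_{tt}=f,\quad g_{t\phi}=\rho-fw_+,\quad g_{\phi\phi}=-w_+(2\rho-fw_+),\quad e^{2\nu}=\frac{e^{2k_0-2u}}{\cos^2b}\left|\frac Z{\bar P}\right|^2>0. \tag{16}$$

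The $(t,\phi)$ block has determinant $-\rho^2$, so the metric is nondegenerate and Lorentzian for all $\rho>0$.

**The axis.** For $\rho=0$ and $z>L$ we have $\xi=1$ and $W=0$. Then (14) gives $x=b$ and $y=2u$, so $\alpha=0$. Near this part of the axis, $\eta,\xi,u,x,y$ are analytic in $(\rho^2,z)$. By (9) and (11), so are $f,w,k$, with $f>0$, $w=O(\rho^2)$ and $k=O(\rho^2)$. These are the conditions for a regular axis, without conical or NUT defects.

## 5. Stationary and static geometries compared

### 5.1. Mass and angular momentum

At large $\eta$ all the functions have convergent expansions in $1/\eta$, and $W=O(\eta^{-2})$. By (14), $x=b+O(r^{-2})$ and $y=2m\xi/r+O(r^{-2})$. Also $\sigma\eta=r+O(1/r)$ and $\xi=\cos\theta+O(r^{-2})$. Therefore

$$\ln\mathcal E=\frac{2m}r-2\,\frac{\sin b+2im\xi/r}{\eta\cos b+i\xi}+O(r^{-3})=-\frac{2M}r+\frac{2iJ\cos\theta}{r^2}+O(r^{-3}), \tag{17}$$

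with $M$ and $J$ as in (10). Integrating the equation for $w$ from the axis gives $w=-2J\sin^2\theta/r+O(r^{-2})$, and (11) gives $k=O(r^{-2})$. The metric is thus asymptotically flat, and

$$M=m+2\Omega J. \tag{18}$$

For $L=0$,

$$M=m\Big(\frac{2\tan b}{b}-1\Big),\qquad J=\frac{4m^2(\tan b-b)}{b^2\cos b},\qquad \Omega=\frac{b\cos b}{4m}. \tag{19}$$

The Taylor series of $\tan b$ shows that $J$ increases from $0$ to $\infty$ as $b$ runs over $(0,\pi/2)$.

For $L>0$,

$$\frac J{L^2}=\frac1\tau\Big(\frac{\tan2\gamma\tau}{\tan\tau}-2\gamma\Big)\cdot\frac{\tau}{\sin\tau}\cdot\frac{\cos\tau}{\cos2\gamma\tau}.$$

The function $\ln(\tan\tau/\tau)$ is a series in $\tau^2$ with positive coefficients. Since $2\gamma>1$, the expression in parentheses is also such a series, without constant term. All three factors increase, and again $J$ runs from $0$ to $\infty$.

Finally, $\lambda=m/\sigma$ satisfies $\lambda\ge b/2$ by (7), and

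$$\frac{\cos^2b}{\sigma^2}(M^2-J)=(1-\sin b)\left[\lambda^2(1+\sin b)+2\lambda\cos b-\sin b\right].$$

The bracket increases with $\lambda$. At $\lambda=b/2$ it vanishes for $b=0$ and has derivative $\frac b2(1-\sin b)+\frac{b^2}4\cos b>0$. Hence $J<M^2$. As $b\to\pi/2$, both $J/M^2$ and $2M\Omega$ tend to their extreme Kerr value $1$.

### 5.2. Static and vacuum limits

Let $\sigma\to\infty$ at a fixed point with $z\ge0$. Then $\eta,q,x,b$ are $O(\sigma^{-1})$, while $1-\xi$ and $y-2u$ are $O(\sigma^{-2})$. Hence $\alpha\to0$, $q\beta\to\rho e^{2u}$ and $\Sigma\to e^{4u}$, and (9) tends to (2).

On the axis $z>L$, where $\eta=z/\sigma$, Eq. (11) gives

$$\mathcal E=\frac{e^{2u}(\eta\cos b-\sin b)+i}{\eta\cos b+\sin b+ie^{2u}}. \tag{20}$$

For $\gamma=1$ we have $e^{2u}=(z+L)/(z-L)$ and $L/\sigma=\tan(b/2)$. After multiplication by $z-L$, the numerator and denominator share the factor $z+i\sigma$. What remains is

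$$\mathcal E=\frac{z-M+ia}{z+M+ia},\qquad M=\frac L{\cos b},\qquad a=M\sin b .$$

These are the axis values of the Kerr potential. The Ernst equation determines the expansion of $\mathcal E$ in $\rho^2$ recursively from its axis values. So (9) is the Kerr exterior, and all values $0<a<M$ occur.

### 5.3. Behaviour near the source

Let $r\to L$ with $z\ge0$. Then $u\to\infty$, the quantities $\Delta u$ and $\eta$ stay bounded, and $q^2\asymp\Delta\sin^2\theta$. Here $\asymp$ means that the ratio lies between two positive constants.

From $\kappa_1=z-\zeta+(1-\xi)(\sigma\eta+\zeta)$ and $1-\xi\le q^2$ we get

$$\int W\,d\mu\le\int\Big(1-\frac{z-\zeta}{r_\zeta}\Big)d\mu+Lq^2u=m(1-\cos\theta)+Lq^2u=O(\sin^2\theta).$$

By (14), both $b-x$ and $2u-y$ are $O(\sin^2\theta)$. Hence $\alpha=O(\sin^2\theta)$ and $C\asymp e^{2u}$. Together with (15), this gives

$$\Big(\frac{p\alpha}{q\beta}\Big)^2=O\Big(\frac1{\Delta e^{4u}}\Big),\qquad \frac{p^2c\,\alpha}{q^2C\beta}=O\Big(\frac1{\Delta e^{4u}}\Big).$$

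Both ratios tend to zero, because $\Delta e^{4u}\to\infty$ when $\gamma>1/2$ or $L=0$.

Now read $h$ and $\omega$ from (9):

$$\rho^2h=\frac{e^{2u}}\Sigma(q^2\beta^2-p^2\alpha^2),\qquad \omega=\frac{q^2C\beta-p^2c\alpha}{q^2\beta^2-p^2\alpha^2}.$$

We have $C/\beta=\Omega+O(e^{-4u})$ and $\Sigma/4C^2\to1$. Uniformly in $\theta$, therefore,

$$h=\frac{e^{2u}\,(1+o(1))}{p^2\cos^2b},\qquad e^{2\nu}\asymp e^{2k_0+2u},\qquad \omega=\Omega+O\Big(\frac1{\Delta e^{4u}}\Big). \tag{21}$$

The source keeps its static structure and rotates rigidly. At fixed $0<\theta<\pi$ we also have $qC\to\infty$, so $f$ becomes negative. Every solution (9) thus has an ergoregion, which the PNJ metric lacks.

For $L=0$, Eq. (8) gives $y-2u\to0$, and $p\to1$. As $r\to0$,

$$ds^2\simeq\cos^2\!b\;e^{-2m/r}dt^2-\frac{e^{2m/r}}{\cos^2b}\left[dr^2+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\Omega\,dt)^2\right]. \tag{22}$$

After a constant rescaling of $t$ and $r$, this is the Papapetrou metric in a rotating frame. The areas of the spheres $r=\text{const}$ diverge at both ends, so the wormhole structure of the static metric [19] persists.

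The curvature decays at the inner end. Near $r=0$ use the branch $\xi\approx1$, allowing either sign of $\eta$, and put $\delta=e^{-2m/r}/r$. The functions $\eta$, $\xi$, $q^2/\rho^2$, $x=b\cos\theta/\xi$ and $y-2u$ are analytic in $(r,\cos\theta)$. Hence $\alpha/\sin^2\theta$, $e^{-2u}\beta$ and $e^{-4u}\Sigma$ are analytic in $(r,\cos\theta,\delta)$ at $r=\delta=0$.

The same then holds for $e^{-2u}h$, $e^{2\nu-2u}$ and $(\omega-\Omega)/\delta^2$, and the first two agree on the axis. Differentiating these functions costs only powers of $1/r$. In the orthonormal frame of (5), the Riemann tensor is therefore bounded by a power of $1/r$ times $e^{-2m/r}$. All polynomial curvature invariants tend to zero at both ends and are bounded everywhere.

## 6. Absence of closed timelike curves

We show that $X=-g_{\phi\phi}$ is positive for $\rho>0$. By (16),

$$X=w_+(2\rho-fw_+)=-fw_+w_- .$$

Since $w_+>0$, a point with $\rho>0$ and $X\le0$ has $f>0$ and $w_-\ge0$.

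Where $f>0$, put $V=\rho/f$. Equations (6) imply $V\nabla^2V=|\nabla V|^2+|\nabla w|^2$ and $V\nabla^2w=2\nabla V\cdot\nabla w$. Subtracting, we find that $w_-=w-V$ obeys

$$V\nabla^2w_-+|\nabla w_-|^2=0. \tag{23}$$

This equation has no zeroth-order term, so the strong maximum principle applies.

Suppose that the set $O=\{\rho>0,\ X<0\}$ is nonempty. By (21), its closure avoids $\Gamma$. The function $w_-$ is positive in $O$ and continuous on its closure. It vanishes on the boundary, which consists of points with $\rho>0$, $X=0$ and of regular axis points. At infinity, $w_-\le w\to0$. So $w_-$ attains a positive maximum inside $O$ and is constant on a component of $O$. This contradicts its boundary values. Hence $X\ge0$.

If $X$ vanished at a point with $\rho>0$, then $w_-$ would have a local maximum there. By (23) it would vanish nearby, and by analyticity $X$ would vanish identically, which is false. Thus $X>0$ off the axis.

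On the axis, $h=1/f>0$. Therefore $g^{tt}=h>0$ everywhere. The function $t$ is strictly monotonic on every causal curve, and no such curve can close.

## 7. Uniqueness and the role of scalar charge

For the exponential metric, the construction leaves no freedom.

**Uniqueness.** *Let a metric (5) and a field $\varphi$ solve (1) with $\epsilon=-1$. Assume that $h>0$, $\omega$, $\nu$ and $\varphi$ are smooth and axisymmetric on $\mathbb R^3\setminus\{0\}$, and that*

1. *$h=1+O(1/r)$ and $\omega,\nu,\varphi\to0$ as $r\to\infty$;*
2. *$\ln h-2m/r$ and $\varphi-m/r$ are bounded near $r=0$, for some $m>0$.*

*If the Komar angular momentum $J$ vanishes, the solution is Papapetrou's. Otherwise, up to $\phi\to-\phi$, it is given by (8) and (9), with $b$ determined by $|J|$ through (19).*

Nothing is assumed about $\omega$ at the inner end. The rigid rotation found there is a consequence.

*Proof.* The harmonic function $\varphi-m/r$ is bounded and tends to zero at infinity, so it vanishes. With $j=\rho h|\nabla\omega|$, the EE include [13]

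$$\nabla^2\ln h=-j^2,\qquad \nabla\cdot(\rho^2h^2\nabla\omega)=0 .$$

The function $H=\ln h-2m/r$ is bounded and superharmonic. Its spherical mean is a concave function of $1/r$. By boundedness, the slope of this function tends to zero as $r\to0$. By assumption 1, the slope stays finite as $r\to\infty$, where it tends to $2(M-m)$, with $M$ the mass. Gauss's theorem gives

$$\int j^2\,dV=8\pi(M-m)<\infty . \tag{24}$$

Put $X=\rho^2h$, and define $Y$ by $Y_\rho=\rho^3h^2\omega_z$ and $Y_z=-\rho^3h^2\omega_\rho$. Then $|\nabla Y|=Xj$. The function $Y$ is constant on each half-axis, and the difference of the two constants is fixed by $J$. Off the axis, $(X,Y)$ is a harmonic map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$.

Take two solutions with the same $m$ and $J$, and normalize $Y_1=Y_2$ on the axis. Let $\Theta(r)$ be the integral of $j_1^2+j_2^2$ over the Euclidean sphere of radius $r$. On each sphere, $h_i$ varies by a uniformly bounded factor. For $\theta\le\pi/2$, the Cauchy–Schwarz inequality gives

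$$\frac{|Y_i(r,\theta)-Y_i(r,0)|}{X_i(r,\theta)}\le\text{const}\int_0^\theta\frac{\sin^2\theta'}{\sin^2\theta}\,j_i\,r\,d\theta'\le\text{const}\sqrt{\Theta(r)} .$$

Here we used $\int_0^\theta\sin^3\theta'\,d\theta'\le\frac\pi2\sin^4\theta$. The southern hemisphere is treated in the same way. The hyperbolic distance $d$ between the two maps therefore satisfies

$$\cosh d=\cosh(H_1-H_2)+\frac{(Y_1-Y_2)^2}{2X_1X_2}\le\cosh(H_1-H_2)+\text{const}\cdot\Theta(r).$$

By (24), $\Theta$ is integrable on $(0,\infty)$. So there are radii $r_n\to0$ with $\Theta(r_n)\le1/r_n$, and radii $R_n\to\infty$ with $\Theta(R_n)\to0$. On the inner spheres $d=O(|\ln r_n|)$, and on the outer ones $d\to0$ uniformly.

The distance between two harmonic maps into the hyperbolic plane is subharmonic [20]. Here it is locally bounded near the axis, which has zero capacity and does not affect the maximum principle. For $r_n<r<R_n$ we obtain

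$$d\le\sup_{r=R_n}d+\frac{r_n}{r}\sup_{r=r_n}d\ \longrightarrow\ 0 .$$

Hence $h_1=h_2$ and $Y_1=Y_2$. The functions $\omega$ and $\nu$ follow by quadratures, with constants fixed at infinity. By Section 5, the solution (8)–(9) satisfies the hypotheses and realizes every $J>0$. The static solution covers $J=0$. ∎

The scalar charge of these solutions is $Q=m$. By (18), $M-Q=2\Omega J>0$ whenever $J\ne0$. For slow rotation, (19) gives

$$M=Q+\frac{3J^2}{8Q^3}+O(J^4).$$

The PNJ metric has $M=Q$ and $J\ne0$. No exact solution in the class above has these charges.

## 8. Lense–Thirring effect in the exact metric

Outside the ergoregion, a gyroscope at rest precesses at the rate $\Omega_{LT}=|*(K\wedge dK)|/(2f)$, where $K$ is the one-form of $\partial_t$ [5]. The one-form $*(K\wedge dK)$ equals $\pm d\psi$, so $\Omega_{LT}=e^{-\nu}|\nabla\psi|/(2f)$. With $v$ and $\ell$ as defined in the Appendix, Eqs. (A2) give

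$$\Omega_{LT}=\frac{e^{u-k_0}\cos b}{4\sigma\sqrt\Sigma}\left|\frac{\bar Z}{Z}\,\frac{2B-v\ell n_-}{n_+}-\frac Z{\bar Z}\,\frac{2\bar B-v\ell n_+}{n_-}\right| . \tag{25}$$

In the exponential case $k_0=0$ and $\ell=2m\sigma(\rho+iz)/r^3$. Equation (25) replaces the PNJ expression of [5] in the strong-field region, where the PNJ metric fails the EE.

At large distances, (17) gives the usual rate $Jr^{-3}\sqrt{1+3\cos^2\theta}$. On the axis, the precession per unit coordinate time is $\sqrt f\,\Omega_{LT}=|\psi_z|/2$. For $L=0$ and $z\to0$, Eq. (20) becomes $\mathcal E=i(\sin b-2\Omega z)$, up to exponentially small terms. The rate therefore tends to $\Omega$, and a gyroscope deep inside the wormhole corotates with the inner end.

## 9. Conclusion and outlook

The metric (9) does for scalar and antiscalar backgrounds what the NJ algorithm does in vacuum. It solves the EE exactly, contains Kerr and the static solutions, and introduces neither new singularities nor closed timelike curves. For the Papapetrou spacetime it is the unique regular rotating extension in the sense of Section 7.

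Several limitations remain. Rotation does not remove the naked JNW singularity at $\Gamma$. In the exponential case, $r$ is an affine parameter on axial light rays, so the inner end is geodesically incomplete, as it is without rotation. We make no claim for $\gamma\le1/2$, where the estimates of Section 5.3 fail, and we have proved uniqueness only for $L=0$. Stability is open, and the ergoregion makes it a natural next question.

## Appendix. Verification of the field equations

Take $\mathcal D=p\,\partial_\eta+iq\,\partial_\xi$ and $v=\eta q-i\xi p$. Then $\mathcal D=\sigma v(\partial_\rho+i\partial_z)$ and $|v|^2=\xi^2+\eta^2$. From (13),

$$\mathcal D\frac{\kappa_1}{r_\zeta}=N^2q\,\frac{\rho+i(z-\zeta)}{r_\zeta^3},\qquad \mathcal D\frac{\kappa_2}{r_\zeta}=iN^2p\,\frac{\rho+i(z-\zeta)}{r_\zeta^3}.$$

With $\ell=2\sigma\int[\rho+i(z-\zeta)]\,r_\zeta^{-3}d\mu$, we obtain

$$\begin{gathered}\mathcal D\eta=p,\qquad \mathcal Dp=\eta,\qquad \mathcal D\xi=iq,\qquad \mathcal Dq=-i\xi,\\ \mathcal Dx=q\ell,\qquad \mathcal Dy=ip\ell,\qquad 2\mathcal Du=-v\ell .\end{gathered} \tag{A1}$$

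The identities below use only these rules. We work where the denominators are nonzero. Equations (1) then hold everywhere by the analyticity shown in Section 4.

**Derivatives of $\mathcal E$.** We have $\mathcal DA=n_--\ell\operatorname{Re}(vB)$, $\mathcal DB=\ell(qc-pC)$ and $|B|^2=C^2-c^2$. Hence

$$e^{-2u}Z^2\,\mathcal D\mathcal E=2Bn_--\ell\left[vA^2+2A(qc-pC)+\bar v(C^2-c^2)\right].$$

In the bracket, the coefficients of $c^2$, $C^2$ and $cC$ are $vp^2$, $vq^2$ and $-2vpq$. The bracket therefore equals $vn_-^2$. Reversing the signs of $\xi,q,y,\ell$ preserves (A1) and $v\ell$, and turns $\mathcal E$ into $\bar{\mathcal E}$. Thus

$$\mathcal D\mathcal E=\frac{e^{2u}n_-(2B-v\ell n_-)}{Z^2},\qquad \mathcal D\bar{\mathcal E}=\frac{e^{2u}n_+(2\bar B-v\ell n_+)}{\bar Z^2}. \tag{A2}$$

**Equation for $w$.** Since $w_+=w+\rho/f$, the second equation of (6) is equivalent to

$$\mathcal Dw_+=\frac{\mathcal D\rho}f-\frac\rho{f^2}\mathcal D\mathcal E. \tag{A3}$$

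Introduce

$$\hat c=\frac{c-\eta s}p,\quad \hat s=\frac{s+\eta c}p,\quad \hat C=\frac{C+\xi S}q,\quad \hat S=\frac{S+\xi C}q,\quad \hat\ell=\ell+\frac1{pq}.$$

The first two are the cosine and sine of $x+\arctan\eta$, whose $\mathcal D$-derivative is $q\hat\ell$. The next two are the hyperbolic cosine and sine of $y+\operatorname{artanh}\xi$, whose $\mathcal D$-derivative is $ip\hat\ell$. Also $Z=p\hat s+iq\hat S$ and $\mathcal D\ln(\rho e^{-2u})=v\hat\ell$.

Put $T=\hat c+\hat C$ and $U=\xi\hat S-\eta\hat s$. Then $T-U=n_+$ and $pq(T+U)=pF+qG$, so

$$w_+=\frac{2\sigma}{\cos b}-\rho e^{-2u}\,\frac{T+U}{T-U}.$$

From $\mathcal DT=\hat\ell(ip\hat S-q\hat s)$ and $\mathcal DU=-\bar Z+\hat\ell(i\xi p\hat C-\eta q\hat c)$ we find

$$T\,\mathcal DU-U\,\mathcal DT=-T\bar Z+\hat\ell\left[(\xi q+i\eta p)\hat s\hat S-v(1+\hat c\hat C)\right].$$

Moreover,

$$T^2-U^2-2(1+\hat c\hat C)=q^2\hat S^2-p^2\hat s^2+2\xi\eta\hat s\hat S,\qquad \xi\eta v+\xi q+i\eta p=ipqv .$$

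Combining these relations gives

$$\mathcal Dw_+=\frac{\rho e^{-2u}\bar Z}{n_+^2}\,\big(v\hat\ell\bar Z+2T\big).$$

By (11), (A2) and $\mathcal D\rho=\rho v/(pq)$, the right side of (A3) is

$$\frac{\rho e^{-2u}\bar Z}{n_+^2}\left(v\ell\bar Z+\frac{vZn_+}{pq\,n_-}-\frac{2B\bar Z}{n_-}\right).$$

Thus (A3) reduces to the algebraic identity

$$v(Zn_+-\bar Zn_-)=2pq\,(B\bar Z+Tn_-). \tag{A4}$$

Write $Z=Z_1+iZ_2$, with $Z_1=\eta c+s$ and $Z_2=\xi C+S$. Half the left side of (A4) is

$$\eta q^2CZ_1+\xi p^2cZ_2+ipq(\eta cZ_2-\xi CZ_1).$$

In half the right side, the real terms proportional to $pq$ sum to $pq(s^2+S^2+c^2-C^2)=0$. What remains is

$$p^2c(C+\xi S)-q^2C(c-\eta s)+ipq(SZ_1-sZ_2).$$

The real parts of these two expressions differ by $p^2c\,q^2C-q^2C\,p^2c=0$. The imaginary parts differ by $pq(Z_1Z_2-Z_2Z_1)=0$. This proves (A3).

**Ernst equation.** Let $\mathcal R(\mathcal E)=f\nabla^2\mathcal E-(\nabla\mathcal E)^2$. The equation for $w$ implies $\nabla\cdot(f^{-2}\nabla\psi)=0$, which is the statement $\operatorname{Im}\mathcal R(\mathcal E)=0$.

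Reversing the signs of $u,x,y,\ell$ preserves (A1) and turns $\mathcal E$ into $1/\mathcal E$. The same calculation therefore shows that

$$\mathcal R(1/\mathcal E)=-\frac{\mathcal R(\mathcal E)}{|\mathcal E|^2\mathcal E^2}$$

is real. Hence $\mathcal R(\mathcal E)=0$ wherever $\operatorname{Im}\mathcal E^2=2f\psi\ne0$. This set is dense, by analyticity and by (17) with $J>0$. So the Ernst equation holds everywhere.

**Equation for $k$.** Subtract the static equation from the third equation of (6). The scalar field cancels, and (A2) leaves

$$\mathcal D(k-k_0)=\frac{pq}{n_+n_-}\left[\frac{C^2-c^2}{v}-\ell\,(pcs+iqCS)\right]. \tag{A5}$$

On the other hand, (A1) gives

$$\tfrac12\mathcal D(n_+n_-)=\eta pc^2+i\xi qC^2-pq\ell\,(pcs+iqCS),\qquad \tfrac12\mathcal D\ln(\xi^2+\eta^2)=\frac{pq-i\xi\eta}{v}.$$

Comparing the coefficients of $c^2$ and $C^2$ shows that

$$v(\eta pc^2+i\xi qC^2)-(pq-i\xi\eta)\,n_+n_-=pq\,(C^2-c^2).$$

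Hence the function $k$ in (11) satisfies (A5). Finally, $\varphi$ is a multiple of $u$ and is harmonic. This completes the verification of (1).

## References

1. E. T. Newman and A. I. Janis, *J. Math. Phys.* **6** (1965) 915.
2. R. P. Kerr, *Phys. Rev. Lett.* **11** (1963) 237.
3. I. Bogush and D. Gal'tsov, *Phys. Rev. D* **102** (2020) 124006.
4. A. I. Janis, E. T. Newman and J. Winicour, *Phys. Rev. Lett.* **20** (1968) 878.
5. M. Makukov and E. Mychelkin, "Rotation in vacuum and scalar background: are there alternatives to Newman–Janis algorithm?", arXiv:2301.08118.
6. A. Papapetrou, *Z. Phys.* **139** (1954) 518.
7. A. Eriş and M. Gürses, *J. Math. Phys.* **18** (1977) 1303.
8. B. Mirza, P. K. Kangazi and F. Sadeghi, *Eur. Phys. J. C* **83** (2023) 1161.
9. J. Barrientos, C. Charmousis, A. Cisterna and M. Hassaine, "Rotating spacetimes with a free scalar field in four and five dimensions", *Eur. Phys. J. C* **85** (2025).
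10. V. S. Manko, "On the physical interpretation of the δ = 2 Tomimatsu–Sato solution", arXiv:1110.6564.
11. A. Katsumata and T. Harada, "A new rotating Chazy–Curzon spacetime: an exact, asymptotically flat, stationary, and axisymmetric vacuum solution", arXiv:2612.46073.
12. B. Kleihaus and J. Kunz, *Phys. Rev. D* **90** (2014) 121503.
13. M. S. Volkov, arXiv:2109.14496 and arXiv:2605.27600.
14. G. Neugebauer, *J. Phys. A* **13** (1980) L19.
15. M. Ansorg, "Differentially rotating disks of dust: arbitrary rotation law", arXiv:gr-qc/0006045.
16. M. Ansorg, A. Kleinwächter, R. Meinel and G. Neugebauer, "Dirichlet boundary value problems of the Ernst equation", arXiv:gr-qc/0109094.
17. P. O. Mazur, *J. Phys. A* **15** (1982) 3173; G. Weinstein, *Commun. Pure Appl. Math.* **43** (1990) 903.
18. F. J. Ernst, *Phys. Rev.* **167** (1968) 1175.
19. P. Boonserm, T. Ngampitipan, A. Simpson and M. Visser, *Phys. Rev. D* **98** (2018) 084048.
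20. R. Schoen and S.-T. Yau, *Topology* **18** (1979) 361.
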